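\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Equisingularity at the normalisation without cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f_t:(\CC^3,O)\to\CC$ be a holomorphic family of reduced germs, possibly with non-isolated singularities, over a contractible base $T$. Fern\'andez de Bobadilla and Pe Pereira \cite{FP} call the family \emph{equisingular at the normalisation} when the normalisation of its total zero set, marked with the preimages of the singular loci and of the origin, is topologically a product over $T$. They proved that this condition on the zero set controls the functions themselves. We give a shorter proof of their theorem.

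\medskip
\noindent\textbf{Theorem A.} {\it Assume one of the following:
\begin{itemize}
\item for some $t\in T$, every generic transversal singularity of $f_t$ has a smooth branch;
\item L\^e's Conjecture, stated in Section 4, is true.
\end{itemize}
Then $f_t$ is equisingular at the normalisation if and only if it is topologically $R$-equisingular.}
\medskip

The ``if'' part takes a few lines (Proposition \ref{easy}). In the other direction, the two assumptions serve only to show that the reduced singular curves of the surfaces $f_t=0$ are smooth away from the origin. The rest is the following statement.

\medskip
\noindent\textbf{Theorem B.} {\it Suppose that $f_t$ is equisingular at the normalisation and that, in some neighbourhood of $T\times\{O\}$, the reduced singular locus of each surface $f_t=0$ is smooth away from the origin. Then $f_t$ is topologically $R$-equisingular.}
\medskip

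Equisingularity at the singular locus implies this smoothness, so Theorem B of \cite{FP} is included.

The proof in \cite{FP} follows the method of \cite{F1}. It constructs real hypersurfaces, called cuts, first in the normalisation and then in $T\times\CC^3$. It then trivialises and glues the shells between the members of an infinite nested sequence of cuts. We remove the origin instead, and trivialise the non-compact space that remains in three moves.
\begin{enumerate}
\item Near the punctured singular curves we integrate a vector field.
\item We make the given trivialisation of the normalisation agree with this flow along the whole of the punctured curves (Lemma \ref{absorb}). It then descends to the zero set and spreads to a neighbourhood of the punctured zero set.
\item The complement of a horn-shaped neighbourhood of the punctured zero set is proper over the non-zero values of $f$. Hence it is a bundle, and one collar suffices to attach it.
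\end{enumerate}
No control near the origin is needed, because continuity there is automatic (Lemma \ref{cont}). We use neither the global L\^e--Ramanujam theorem of \cite{F1} nor the special case of L\^e's Conjecture proved in \cite{F2}. We do use two classical theorems of Teissier on plane curves, and the isotopy extension theorem. The latter underlies the theorem on proper topological submersions, which both proofs need.

Several ingredients come from \cite{FP} and are proved again here. They are Lemma \ref{lift}, the ideas of Lemma \ref{fibres}, the exclusion of critical points through the topology of the zero fibre, and the interpolation along a collar by contracting the base. For isolated singularities, the passage from triviality of the zero sets to triviality of the functions goes back to King \cite{Ki}. The recent preprint \cite{OA} treats one-parameter $\mu$-constant families of isolated surface singularities. It also extends a trivialisation of the punctured zero set and obtains continuity at the origin from properness, but it starts from vector fields supplied by a simultaneous resolution. Portilla Cuadrado \cite{Po} reduces L\^e's Conjecture to germs of orders $2$, $3$ and $4$, and announces a proof of these cases, which would make Theorem A unconditional. We use none of these three works.

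As in \cite{FP}, the base has any dimension and the trivialisation is global over it. There the base is also compact, as a closed disc is. We understand such a base as a compact subset of a complex manifold, with all data given as germs along it. Lemma \ref{global} covers this case as well as that of an open contractible manifold.

\section{Setting}

Let $T$ be a connected complex manifold of positive dimension with base point $0$, identified with $T\times\{O\}\subset T\times\CC^3$. Let $f$ be holomorphic on a neighbourhood $U$ of $T$ and zero on $T$, and let every germ $f_t=f(t,\cdot)$ be reduced at $O$. Write $\tau$ for the projection to $T$ and $\nabla f$ for the gradient in the variables $z\in\CC^3$. Put
\[F=(\tau,f),\qquad X=f^{-1}(0),\qquad \Sigma=X\cap\{\nabla f=0\}.\]
Analytic sets carry their reduced structure. Let $n:\hat X\to X$ be the normalisation, $\hat\Sigma=n^{-1}(\Sigma)$ and $\hat T=n^{-1}(T)$. A subscript $t$ denotes the fibre over $t$. A star denotes the removal of $T$ or $\hat T$, or of the centre of a disc. After shrinking $U$ we have $\dim\Sigma_t\le1$ for all $t$. The \emph{generic transversal singularities} of $f_t$ are the curve germs cut on $X_t$ by planes transverse to the branches of $(\Sigma_t,O)$ at general points.

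\begin{definition}[\cite{FP}]
The family is \emph{topologically $R$-equisingular} if there is a germ of homeomorphism $\Phi$ of $(T\times\CC^3,T)$ over $T$ with $f_t\circ\Phi_t=f_0$. It is \emph{equisingular at the normalisation} if there is a homeomorphism over $T$
\[\alpha:T\times(\hat X_0,\hat\Sigma_0,\hat T_0)\to(\hat X,\hat\Sigma,\hat T)\]
of germs along $T\times\hat T_0$ and $\hat T$.
\end{definition}

Neither notion depends on the base point. Besides Milnor's basic theory, Ehresmann's theorem and Thom's first isotopy lemma, we quote five results. Two are topological and are stated in Section \ref{glue}. The others are the following.

\begin{enumerate}
\item[(Q1)] A normal complex surface which is a topological manifold is smooth \cite{Mu}.
\item[(Q2)] A homeomorphism between open subsets of $\CC^m$ which takes one reduced hypersurface onto another matches their singular sets \cite{AC,Le}.
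\item[(Q3)] Let $g(p,w)$ be a holomorphic deformation of a reduced germ on $(\CC^2,0)$, with $p$ in a small ball of any dimension. Let $C_p$ be the zero set of $g(p,\cdot)$ in a Milnor ball or polydisc, and $\tilde C_p$ its normalisation. Let $\mu(C_p)$ and $\delta(C_p)$ be the sums of its Milnor numbers and delta invariants. Then $C_p$ is connected, and the Euler characteristic of its smoothing,
\begin{equation}\label{euler}
\chi(C_p)-\mu(C_p)=\chi(\tilde C_p)-2\delta(C_p),
\end{equation}
is independent of $p$. Moreover:
\begin{enumerate}[(a)]
\item If $\delta(C_p)$ is constant, the normalisation of $\{g=0\}$ is smooth over the parameter space, with fibres $\tilde C_p$ \cite{T2,CL}.
\item If the curves $C_p$ are singular at $w=0$ with constant Milnor number, then their topological type there is constant \cite{LR}, and near the origin
\begin{equation}\label{ineq}
|\partial g/\partial p_j|\le \mathrm{const}\cdot|w|\,|\nabla_w g|.
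\end{equation}
In particular the conditions of Whitney and Thom hold along $w=0$. See \cite[Chapter II]{T1} and also \cite{GK}.
\end{enumerate}
\end{enumerate}

The usual covering homotopy argument (compare \cite{Mi}) makes our problem local in $T$.

\begin{lema}\label{global}
Suppose that $f_t$ is topologically $R$-equisingular over a neighbourhood of each point of $T$. Then it is so over every subset $K\subset T$ whose inclusion is null-homotopic.
\end{lema}

\begin{proof}
Let $c:K\times[0,1]\to T$ be a homotopy from the constant map $0$ to the inclusion. Subdividing a path $c(t,\cdot)$ and composing local trivialisations, we see that each point of $K$ has a neighbourhood $V$ such that the family $f_{c(t,s)}$ is trivial over $V\times[0,1]$. Take a locally finite cover $V_1,V_2,\dots$ by such sets, with trivialisations $\Phi^j_{t,s}$ and a subordinate partition of unity $\lambda_j$. Put $s_j=\lambda_1+\dots+\lambda_j$. The germ
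\[g^j_t=\Phi^j_{t,s_j(t)}\circ(\Phi^j_{t,s_{j-1}(t)})^{-1}\]
is the identity where $\lambda_j(t)=0$, so it extends by the identity to all $t\in K$. The locally finite composition $\Phi_t=\cdots\circ g^2_t\circ g^1_t$ satisfies $f_t\circ\Phi_t=f_0$.
\end{proof}

The lemma applies to $T$ itself if $T$ is contractible. It also applies to a compact contractible subset of $T$ and to its small neighbourhoods.

\section{Equisingularity at the normalisation}

\begin{lema}\label{lift}
Let $Y$, $Y'$ be reduced complex spaces, and let $S$, $S'$ be nowhere dense analytic subsets containing their singular loci. Every homeomorphism $(Y,S)\to(Y',S')$ lifts uniquely to a homeomorphism of the normalisations.
\end{lema}

\begin{proof}
A nowhere dense analytic subset does not disconnect a connected normal space. So a point of the normalisation over $y\in Y$ amounts to a choice, compatible with inclusions, of a component of $W\setminus S$ for each open neighbourhood $W$ of $y$. The points which choose a given component form a basic open set. This description involves only the topological pair $(Y,S)$. Uniqueness follows by density.
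\end{proof}

\begin{prop}\label{easy}
A topologically $R$-equisingular family is equisingular at the normalisation.
\end{prop}

\begin{proof}
By (Q2), $\Phi$ takes $T\times(X_0,\Sigma_0)$ to $(X,\Sigma)$. So it lifts to a homeomorphism $T\times\tilde X_0\to\hat X$, where $\tilde X_0$ is the normalisation of $X_0$. The lift respects the preimages of $\Sigma$ and $T$, and over $t=0$ it identifies $\tilde X_0$ with $\hat X_0$.
\end{proof}

\noindent\textbf{Convention.} From now on $f_t$ is equisingular at the normalisation. We work near $(0,O)$, where $0$ is an arbitrary point of the base, and shrink $T$ around $0$ when needed. We represent $\alpha$ by an open embedding $T\times M\to\hat X$, where $M\subset\hat X_0$ is the preimage of a small open ball, and we arrange that $\alpha_0$ is the inclusion. All assertions concern a neighbourhood of $T$ whose preimage lies in the image of $\alpha$.

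If $\Sigma_0^*$ is empty near $O$, then $\Sigma^*$ is empty and the steps concerning it are to be omitted. Otherwise $\alpha$ shows that $\Sigma$ has pure dimension $\dim T+1$. The irreducible components of a germ $(X_t,x)$ are called its \emph{sheets}.

\begin{lema}\label{fibres}
Choose linear coordinates with $\Sigma_0\cap\{z_1=0\}=\{O\}$ near $O$. Let $Q=\{|z_1|<\eta,\ |z_2|,|z_3|<\epsilon\}$, with $\eta\ll\epsilon\ll1$. For small $t$ the following hold over $Q$.
\begin{enumerate}[(i)]
\item The normalisation of $X_t$ maps homeomorphically onto $\hat X_t$. With the resulting complex structure, which we use from now on, $\hat X_t^*$ and $\hat\Sigma_t^*$ are smooth.
\item For $x\in\Sigma_t^*$, the germ $(\Sigma_t,x)$ is irreducible and lies in every sheet.
\item Each irreducible component of $\Sigma_t\cap Q$ is normalised by a disc with exactly one point over $O$.
\item The map $n$ is locally injective on $\hat X_t^*$.
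\end{enumerate}
\end{lema}

\begin{proof}
(i) The smooth surface $\hat X_t\setminus\hat\Sigma_t\cong X_t\setminus\Sigma_t$ is dense in $\hat X_t$ for dimension reasons. So $X_t$ and $\hat X_t$ have the same normalisation. If $W\subset M$ is open and connected, then $\alpha(T\times W)\setminus\hat\Sigma$ is connected, because $\hat X$ is normal. Hence $\alpha_t(W)\setminus\hat\Sigma_t$ is connected. Thus $\hat X_t$ is locally irreducible and its normalisation is a homeomorphism. Smoothness holds for $t=0$ if $M$ is small. It passes to every $t$ through $\alpha_t$, by (Q1) for the surface and by (Q2) for the curve.

(ii) The sheets are the germs $n(\hat X_t,y)$ with $n(y)=x$. Each meets $\Sigma_t$ in the irreducible curve $n(\hat\Sigma_t,y)$. Two sheets are surfaces in $\CC^3$, so they meet along a curve, and this curve lies in $\Sigma_t$. Hence all the curves $n(\hat\Sigma_t,y)$ coincide.

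(iii) and (iv) On each branch of $\hat\Sigma_0$, the inequality $|z_1|\le2\eta$ defines a disc $\Delta$ on which $z_1$ is a power of a coordinate. For small $t$, the part of $\hat\Sigma_t$ over $Q$ is the union of the sets
\[\Delta_t=\alpha_t(\Delta)\cap\{|z_1|<\eta\}.\]
Normalising at the centre, we regard the interior of the disc $\alpha_t(\Delta)$ as a Riemann surface, in which $\Delta_t$ is relatively compact. By the maximum principle, each component of $\Delta_t$ is simply connected and contains a zero of $z_1$. For small $t$ all these zeros lie in $\alpha_t(\Delta\cap\{|z_1|\le\eta/2\})$, which is a connected subset of $\Delta_t$. So $\Delta_t$ is a disc.

The irreducible components of $\Sigma_t\cap Q$ are the curves $n(\Delta_t)$. Let $R$ be the normalisation of one of them and $d$ the degree of $\Delta_t\to R$. Only the centre of $\Delta_t$ lies over $O$, so the map is totally ramified there. If $b\ge0$ is the remaining ramification, the Riemann--Hurwitz formula reads
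\[1=d\,\chi(R)-(d-1)-b.\]
Since $\chi(R)\le1$, the surface $R$ is a disc and $b=0$. So $n$ is locally injective on $\hat\Sigma_t^*$. It is then locally injective on $\hat X_t^*$, since it identifies only points of $\hat\Sigma$.
\end{proof}

\section{Equisingularity at the singular locus}

We first show that smoothness of the individual curves $\Sigma_t^*$ gives all the regularity that we need along $\Sigma^*$.

\begin{lema}\label{mu}
Let $x\in\Sigma_{t_0}^*$ be a smooth point of $\Sigma_{t_0}$. There are holomorphic coordinates $(t,u,w)\in T\times\CC\times\CC^2$ near $x$, with $t=\tau$, in which $\Sigma=\{w=0\}$ and the Milnor number of $f(t,u,\cdot)$ at $w=0$ is finite and constant.
\end{lema}

\begin{proof}
Take affine coordinates $(u,w)$ centred at $x$ such that $u$ is a coordinate on $\Sigma_{t_0}$. An injective holomorphic map of smooth curves is a local isomorphism. So by Lemma \ref{fibres}, at each of the $r$ points over $x$, the function $u$ is a coordinate on $\hat\Sigma_{t_0}$ and hence a submersion on $\hat X_{t_0}$. In particular $f(t_0,0,\cdot)$ is reduced. Let $\mu_0$ be its Milnor number, and let $B'\subset B$ be two closed Milnor balls of different radii.

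For $p=(t,u)$ in a small ball $P$ around $(t_0,0)$, let $C_p\subset B$ be the zero set of $f(p,\cdot)$, and put $\hat C_p=n^{-1}(C_p)$. The part of $C_p$ outside $B'$ is a collar made of $r$ annuli and misses $\Sigma$. The curves $\hat C_{t_0,u}$ form a trivial family of $r$ discs, each meeting $\hat\Sigma$ once.

Let $Z\subset P$ be the analytic set of those $p$ for which $C_p$ has a point of Milnor number $\mu_0$. Suppose that $Z\ne P$. The singular locus of $\hat X$ has codimension at least two. So by Sard's theorem there is a proper analytic subset $Z'\supset Z$ of $P$ outside which the curves $\hat C_p$ form a smooth bundle. Choose a complex line $\Lambda$ through $t_0$ such that $Z'\cap(\Lambda\times\CC)$ has dimension at most one. There is then a small closed disc $D$ in the $u$-line, with centre $u_0\neq0$, such that $\{t\}\times D\subset P\setminus Z'$ for all $t\in\Lambda\setminus\{t_0\}$ close to $t_0$.

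Put $Y_t=\bigcup_{u\in D}\hat C_{t,u}$. Let $K\subset Y_{t_0}$ be the union of $r$ disjoint topological bidiscs obtained by slightly decreasing the radii of $D$ and $B$. For $t\in\Lambda\setminus\{t_0\}$ close to $t_0$ and $p=(t,u_0)$, we have
\[\hat C_p\cap n^{-1}(B')\ \subset\ \alpha_t\alpha_{t_0}^{-1}(K)\ \subset\ Y_t.\]
The composite inclusion is a homotopy equivalence, because $Y_t\to D$ is a bundle. The components of the middle set are contractible. So the components of $\hat C_p$ are discs, and there are $r$ of them, one for each boundary circle.

The points of $\hat C_p\cap\hat\Sigma$ are the zeros of $u-u_0$ on the $r$ discs $\alpha_t\alpha_{t_0}^{-1}(K\cap\hat\Sigma)$. By the argument principle there is exactly one on each, as there is for $t=t_0$. Thus the connected curve $C_p$ is obtained from $r$ discs by identifications among $r$ points. It must be a wedge of discs, smooth off the wedge point. Hence $\chi(C_p)=1$, and by \eqref{euler} the wedge point has Milnor number $\mu_0$. This contradicts $p\notin Z$.

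Therefore $Z=P$. By conservation of the Milnor number, each $f(p,\cdot)$ has only one critical point in $B$. These points form the graph of a holomorphic map on $P$. The graph contains $\Sigma$ and has the same dimension, so it equals $\Sigma$. A translation in $w$ finishes the proof.
\end{proof}

\begin{lema}\label{param}
Suppose that the curves $\Sigma_t^*$ are smooth. Then there are a disc $D$ and holomorphic maps $\phi^i:T\times D\to\Sigma$ over $T$, with $\phi^i(t,0)=(t,O)$, which identify $\coprod_i T\times D^*$ with a punctured neighbourhood of $T$ in $\Sigma$.
\end{lema}

\begin{proof}
By Lemma \ref{mu}, $\Sigma^*$ is smooth over $T$. Choose the coordinates of Lemma \ref{fibres} generically, so that $\pi=(z_1,z_2)$ embeds $\Sigma_0^*$ near $O$. The map $(\tau,\pi)$ is finite on $\Sigma\cap(T\times Q)$. For small $T$ it embeds the part $|z_1|\ge\eta/2$, which meets every component of every fibre. So its image is a family of reduced plane curves with the same normalisation as $\Sigma\cap(T\times Q)$, both in total and fibrewise.

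By Lemma \ref{fibres}(iii) the normalised fibres consist of discs. Their number is the number of boundary circles, which is constant. By \eqref{euler} and (Q3a), the normalisation of $\Sigma$ is smooth over $T$ with these discs as fibres. The points over $T$, one in each disc, form holomorphic sections. Coordinates along these sections give the maps $\phi^i$, since the normalisation is an isomorphism over the manifold $\Sigma^*$.
\end{proof}

\emph{L\^e's Conjecture} asserts that if an analytic germ $(\CC^2,O)\to(\CC^3,O)$ is injective, then the singular locus of its image is smooth and the transversal Milnor number is constant along it. \emph{Equisingularity at the singular locus} means, in \cite{FP}, that $\Sigma\to T$ is topologically trivial and that the transversal Milnor number is locally constant on $\Sigma^*$. Here the transversal Milnor number at a point is that of a general plane section through the point.

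\begin{prop}\label{smooth}
The curves $\Sigma_t^*$ are smooth near $T$ under either assumption of Theorem A. The same is true if $f_t$ is equisingular at the singular locus.
\end{prop}

\begin{proof}
Let $x\in\Sigma_t^*\cap Q$. By Lemma \ref{fibres}, each sheet at $x$ is the injective image of a smooth surface germ and contains the irreducible curve $(\Sigma_t,x)$. Suppose that some sheet has at most an isolated singularity. Being a hypersurface, it is then normal, so $n$ is an isomorphism onto it and $(\Sigma_t,x)$ is smooth by Lemma \ref{fibres}(i). In the remaining case $(\Sigma_t,x)$ is the singular locus of every sheet, and L\^e's Conjecture says that it is smooth.

We show that the first assumption of Theorem A excludes the remaining case. In that case, at a general point of $\Sigma_t$ near $x$, each sheet contributes one branch to the transversal singularity, and this branch is singular. So it suffices to find a smooth transversal branch at the general point of every component of $\Sigma_t\cap Q$.

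Apply Lemma \ref{mu} at one point of each component of $\Sigma_0^*\cap Q$. For small $t$, the curve $\Sigma_t$ meets each of the resulting coordinate neighbourhoods, and each of its components $n(\Delta_t)$ meets one of them. By Lemma \ref{fibres}(iii) these components correspond to the branches of $(\Sigma_t,O)$. By (Q3b), the set of topological types of generic transversal singularities is therefore the same for $f_t$ and $f_0$. As $0$ was arbitrary, this set is constant on the whole connected base. This gives the required smooth branches.

Finally, suppose that the transversal Milnor number equals $\mu>0$ at all points of $\Sigma_t$ near $x$. Let $m$ be the multiplicity of $(\Sigma_t,x)$. A small translate of a general plane through $x$ meets $\Sigma_t$ in $m$ points. Semicontinuity gives $\mu\ge m\mu$, so $m=1$.
\end{proof}

\section{Topological equisingularity}

In this section the curves $\Sigma_t^*$ are assumed smooth, and we prove the local form of Theorem B.

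\begin{theo}\label{local}
The family is topologically $R$-equisingular over a neighbourhood of $0$.
\end{theo}

We replace $T$ by a small closed cube centred at $0$, with real coordinates $t_j$. Open sets are understood relative to the part of each space over this cube. The closed ball of radius $\epsilon$ about $O$ is denoted by $B_\epsilon$.

\subsection{Product charts}

\begin{definition}
Let $Z$ be $U$ or $X$. A \emph{chart} in $Z$ is an open embedding $g:T\times V\to Z^*$ over $T$, with $V$ open in $Z_0^*$, such that $g_0$ is the inclusion, $f_t\circ g_t=f_0$ and $g^{-1}(\Sigma)=T\times(V\cap\Sigma_0)$. It \emph{covers} a subset $S\subset Z$ if its image contains all points of $S^*$ near $T$.
\end{definition}

\begin{lema}\label{cont}
A chart in $Z$ which covers $Z$ extends, by $g(t,O)=(t,O)$, to a homeomorphism between neighbourhoods of $T$ in $T\times Z_0$ and in $Z$.
\end{lema}

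\begin{proof}
Let $B$ be any small ball about $O$. The set $g^{-1}(Z\cap(T\times\partial B))$ is compact, so it misses $T\times\{z\}$ for all $z\in V$ close to $O$. The connected set $g(T\times\{z\})$ contains $(0,z)$, so it stays in $T\times B$. This proves that $g$ is continuous at $T$.

The same argument applies to $g^{-1}$, with the compact set $g(T\times(Z_0\cap\partial B))$. As connected sets we use $T\times\{z\}$ if $Z=U$, and $n(\alpha(T\times\{y\}))$, with $y\in M^*$ near $\hat T_0$, if $Z=X$.
\end{proof}

So we need only a chart covering $U$. We cover $\Sigma$, then $X$, then $U$.

\subsection{A glueing lemma}\label{glue}

Let $Y$ be a smooth manifold without boundary and $A$ a smooth submanifold which is closed as a subset. An \emph{isotopy} of an open set $V\subset Y$ is a topological open embedding $h:T\times V\to T\times Y$ over $T$ such that $h_0$ is the inclusion and $h_t^{-1}(A)=V\cap A$ for all $t$. It is \emph{ambient} if it is a homeomorphism of $T\times Y$. Two isotopies \emph{agree near} $K$ if they agree on $T\times W$ for some neighbourhood $W$ of $K$.

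\begin{enumerate}
\item[(Q4)] \emph{Isotopy extension.} Given an isotopy $h$ of $V$ and a compact set $K\subset V$, some ambient isotopy agrees with $h$ near $K$. See \cite[Theorems 2.3 and 6.5]{Si}, applied to the stratification $\{A,Y\setminus A\}$, and also \cite{EK}.
\item[(Q5)] A proper topological submersion of metrisable spaces, whose fibres are manifolds with boundary, is a locally trivial bundle. See \cite[\S6]{Si} and \cite[Essay II, \S1]{KS}. Here a topological submersion is a map which, near each point of its source, is the projection of a product onto an open subset of the target.
\end{enumerate}

We need agreement along a non-compact subset of $A$. An exhaustion provides it, because points outside $A$ never collide with points of $A$.

\begin{lema}\label{absorb}
Let $h$ be an isotopy of $V$. There is an isotopy $G$ of $Y'=(Y\setminus A)\cup V$ which agrees with $h$ near $V\cap A$ and maps $T\times(Y\setminus A)$ onto itself.
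\end{lema}

\begin{proof}
Take increasing sequences of compact sets $Y_k\subset Y'$ and $L_k\subset Y\setminus A$ whose interiors cover $Y'$ and $Y\setminus A$ respectively. Start with $Y_0=L_0=K_0=\emptyset$ and $G^0=\mathrm{id}$. We construct compact sets $K_k\subset Y'$ and ambient isotopies $G^k$ such that
\begin{enumerate}[(i)]
\item $K_k\supset K_{k-1}\cup Y_k$ and $K_k\cap A=Y_k\cap A$;
\item $G^k$ agrees with $G^{k-1}$ near $K_{k-1}$, and with $h$ near $Y_k\cap A$;
\item $G^k(T\times K_k)\supset T\times L_k$.
\end{enumerate}
By induction, $G^{k-1}$ and $h$ agree near $K_{k-1}\cap A$. So $G^{k-1}$ near $K_{k-1}$ and $h$ near $Y_k\cap A$ define together a local homeomorphism around the compact set $T\times(K_{k-1}\cup(Y_k\cap A))$. It is injective on this set. Indeed, it equals $h$ on the part in $T\times A$, it equals $G^{k-1}$ on the rest, and only the first part is sent into $T\times A$. By compactness it is injective on a neighbourhood, so it is an isotopy. Now (Q4) gives $G^k$ satisfying (ii).

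Let $K_k$ be the union of $K_{k-1}$, $Y_k$ and the projection to $Y$ of $(G^k)^{-1}(T\times L_k)$. The last set misses $A$, so (i) and (iii) hold.

Define $G=G^k$ on $T\times K_k$. This is an injective local homeomorphism on $T\times Y'$, and it has the required properties by (ii) and (iii).
\end{proof}

\subsection{Existence of charts}

For $s\in\CC$, let $\xi(s)=s\,\overline{\nabla f}/|\nabla f|^2$. This vector field is defined where $\nabla f\neq0$. It satisfies $d\tau(\xi(s))=0$ and $df(\xi(s))=s$.

\begin{lema}\label{sigma}
There is a chart $\sigma:T\times V\to U^*$ which covers $\Sigma$ and is a local diffeomorphism off $T\times\Sigma_0$.
\end{lema}

\begin{proof}
Extend the vector field $\phi^i_*(\partial/\partial t_j)$ given by Lemma \ref{param} to a smooth lift $v_j$ of $\partial/\partial t_j$ on a neighbourhood of $\bigcup_i\phi^i(T\times D^*)$. Make the standard gradient correction: put $v'_j=v_j-\xi(v_jf)$ off $\Sigma$ and $v_j'=v_j$ on $\Sigma$. Then $v_j'f=0$.

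In the coordinates of Lemma \ref{mu} the field $v_j$ is tangent to $\{w=0\}$, so \eqref{ineq} gives $|v_jf|=O(|w|\,|\nabla f|)$. Hence $v'_j$ is continuous and its $w$-component is $O(|w|)$. Fix $t\in T$ and consider the combination $\sum t_jv'_j$ with constant coefficients. By Gronwall's inequality, none of its trajectories enters or leaves $\Sigma$. It is smooth on $\Sigma$ and off $\Sigma$. So its trajectories are unique, and therefore depend continuously on the initial point and on $t$.

Let $\sigma(t,z)$ be the point reached from $(0,z)$ at time one. For $z=\phi^i_0(\zeta)$ this point is $\phi^i(t,\zeta)$. As $T$ is compact, $\sigma$ is defined on $T\times V$ for a neighbourhood $V$ of $\bigcup_i\phi^i_0(D^*)$. The backward flow gives its inverse.
\end{proof}

\begin{prop}\label{psi}
There is a chart $\Psi:T\times W\to U^*$ which covers $X$.
\end{prop}

\begin{proof}
\textbf{Step 1: a chart in $X$.} By Lemma \ref{lift}, after shrinking $T$ slightly, $\sigma$ lifts to an open embedding $\hat\sigma:T\times\hat V\to\hat X^*$. Here $\hat V\subset M^*$ is the preimage of $V\cap X_0$. Then $h=\alpha^{-1}\hat\sigma$ is an isotopy of $\hat V$ in the smooth pair $(Y,A)=(M^*,M^*\cap\hat\Sigma_0)$. Let $G$ be given by Lemma \ref{absorb}.

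The open embedding $\alpha G$ agrees with $\hat\sigma$ near $\hat V\cap A$, and $n$ is a homeomorphism off $\hat\Sigma$. So $\alpha G$ descends to a chart
\[\beta:T\times X_0'\to X^*,\qquad X_0'=n(Y'),\]
which agrees with $\sigma$ near $V\cap\Sigma_0$. It covers $\Sigma$ because $\sigma$ does. It covers $X\setminus\Sigma$ because $G$ maps $T\times(Y\setminus A)$ onto itself.

\textbf{Step 2: thickening.} Transport the fields $\xi(s)|_{t=0}$ by $\sigma$, off $\Sigma$, and patch them with $\xi(s)$ by a partition of unity. We get smooth fields $\xi'(s)$ near $X\setminus\Sigma$, depending $\RR$-linearly on $s$, with $d\tau(\xi'(s))=0$ and $df(\xi'(s))=s$. They equal the transported fields near $\sigma(T\times(V\cap\Sigma_0))$.

For $x\in X\setminus\Sigma$ and small $s$, let $e(x,s)$ be the point reached from $x$ at time one along $\xi'(s)$. Then $e$ is a diffeomorphism from a neighbourhood of $(X\setminus\Sigma)\times\{0\}$ onto a neighbourhood of $X\setminus\Sigma$, and $F(e(x,s))=(\tau(x),s)$. For $x\in X_0'\setminus\Sigma_0$ and small $s$, put
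\[\Psi(t,e(x,s))=e(\beta(t,x),s).\]
When $x$ is near $V\cap\Sigma_0$, this map has the same germ along $T\times\{x\}$ as $\sigma$. So together they give compatible germs of local homeomorphisms at all points of $T\times X_0'$. These germs extend $\beta$ and preserve $f$, and over $t=0$ they are the identity.

By paracompactness, these germs and their inverses are represented on neighbourhoods of $T\times X'_0$ and of its image. We obtain an open embedding of a neighbourhood of $T\times X_0'$. As $T$ is compact, we may take this neighbourhood of the form $T\times W$.
\end{proof}

\subsection{The critical locus}

Extend $\beta$ over the origin by Lemma \ref{cont}. Fix $\epsilon$ so small that $\beta^{-1}$ is defined on $X\cap(T\times B_{3\epsilon})$, and that all spheres of radius at most $3\epsilon$ are transverse to $\Sigma_0^*$ and $X_0\setminus\Sigma_0$. Shrink $T$ so that $|\beta_t(z)-z|<\epsilon/2$ on $X_0\cap B_{2\epsilon}$ and
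\begin{equation}\label{sandwich}
X_t\cap B_\epsilon\ \subset\ \beta_t(X_0\cap\operatorname{int}B_{2\epsilon})\ \subset\ X_t\cap B_{3\epsilon}.
\end{equation}
By \eqref{ineq}, every limit at a point of $\Sigma_0^*$ of tangent planes to fibres of $F$ contains the tangent line of $\Sigma_0$. Consequently
\begin{equation}\label{trans}
(F,|z|)\ \text{is a submersion off $\Sigma$ in a neighbourhood of $X_0^*\cap B_{3\epsilon}$ in $U$.}
\end{equation}

\begin{lema}\label{crit}
For small $\eta$ and small $T$, no $f_t$ has a critical point in $B_\epsilon\cap\{0<|f_t|\le\eta\}$.
\end{lema}

\begin{proof}
For small $t$, the spheres of radii between $\epsilon$ and $3\epsilon$ are transverse to $\Sigma_t^*$ and $X_t\setminus\Sigma_t$. By (Q3b) these are Whitney strata. By the first isotopy lemma, the composite inclusion in \eqref{sandwich} is a homotopy equivalence. The middle set is a cone, so $X_t\cap B_\epsilon$ is contractible.

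Choose $\eta$ small, and then $T$ small. By \eqref{trans}, the levels $f_t=s$ with $0<|s|\le\eta$ are smooth along $\partial B_\epsilon$ and transverse to it. So they contain only finitely many critical points $q\in B_\epsilon$. By Ehresmann's theorem, $N_t=B_\epsilon\cap\{|f_t|\le\eta\}$ is homeomorphic to the Milnor tube $N_0$, which is contractible.

Compute $\chi(N_t)$ along the fibres of $f_t$. The punctured disc has Euler characteristic zero, and each $q$ lowers the Euler characteristic of its fibre by its Milnor number $\mu_q$. Thus
\[1=\chi(N_t)=\chi(X_t\cap B_\epsilon)-\sum_q\mu_q=1-\sum_q\mu_q,\]
and there are no such points.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Shrink $W$ around $X_0^*\cap B_{2\epsilon}$ so that $|\Psi_t(z)-z|<\epsilon/2$ on $T\times W$. By \eqref{trans} we may also assume that $(f_0,|z|)$ is a submersion on $W\setminus X_0$.

For each $r>0$, the points of the shell $r\le|z|\le2\epsilon$ at which $|f_0|$ is small enough lie in $W$. So we can decrease $\eta$ and choose a smooth function $\rho:(0,\eta)\to(0,\epsilon/2)$ which tends to $\rho(0)=0$ so slowly that the horn
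\[H=\{z\ne O:\ |f_0(z)|<\eta,\quad \rho(|f_0(z)|)\le|z|\le2\epsilon\}\]
lies in $W$. Let $H^\circ$ be the subset defined by strict inequalities. By \eqref{sandwich}, the open set $\Psi(T\times H^\circ)$ contains $X^*\cap(T\times B_\epsilon)$. After decreasing $\eta$ again, it also contains $\{|z|=\epsilon,\ |f|<\eta\}$. Put
\[N=\{|z|\le\epsilon,\ |f|<\eta\},\qquad E=N^*\setminus\Psi(T\times H^\circ),\qquad D=\{|s|<\eta\}.\]
The set $E$ misses $X$ and $\{|z|=\epsilon\}$, and it is closed in $N\setminus X$. So $F:E\to T\times D^*$ is proper. Over $t=0$ we have
\[E_0=\{0<|f_0|<\eta,\ |z|\le\rho(|f_0|)\}.\]
This is a smooth bundle over $D^*$ of compact manifolds with boundary, and $\partial E_0=E_0\cap H$.

We check that $F|_E$ is a topological submersion. The set $\Psi(T\times\partial E_0)$ lies in $\{|z|<\epsilon\}$, and near it $\Psi$ identifies $E$ with $T\times E_0$. The other points of $E$ lie outside $\Psi(T\times H)$, because $\Psi_t$ sends $H\cap\partial B_{2\epsilon}$ outside $B_\epsilon$. The set $\Psi(T\times H)\setminus X$ is proper over $T\times D^*$, hence closed in $\{0<|f|<\eta\}$. So these other points are interior points of $E$, and $F$ is a submersion there by Lemma \ref{crit}.

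By (Q5), $E$ is a bundle over $T\times D^*$. As $T$ is a cube, there is a homeomorphism $\Theta:T\times E_0\to E$ over $T\times D^*$ with $\Theta_0=\mathrm{id}$. The maps $k_t=\Theta_t^{-1}\Psi_t$ are homeomorphisms of $\partial E_0$ which preserve $f_0$, and $k_0=\mathrm{id}$. Take a fibrewise collar $\partial E_0\times[0,1]\subset E_0$ over $D^*$, with the boundary at level $0$. Extend $k_t$ by
\[(x,v)\mapsto(k_{(1-v)t}(x),v)\]
on the collar and by the identity elsewhere. Replacing $\Theta_t$ by $\Theta_tk_t$, we obtain $\Theta=\Psi$ on $T\times\partial E_0$.

On $T\times\{0<|z|<2\epsilon,\ |f_0|<\eta\}$, define $\Phi=\Psi$ for $z\in H$ and $\Phi=\Theta$ for $z\in E_0$. Both pieces are closed in this set, so $\Phi$ is continuous. It is injective by the definition of $E$. It preserves $f$ and $\Sigma$, it is the identity over $t=0$, and its image contains $N^*$. Over a slightly smaller cube it is an open embedding, by invariance of domain. Thus it is a chart covering $U$, and Lemma \ref{cont} extends it over the origin. \qed

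\begin{proof}[Proof of Theorems A and B]
Theorem \ref{local} applies at every point of the base, so Lemma \ref{global} gives Theorem B. Theorem A follows from Theorem B and Propositions \ref{easy} and \ref{smooth}.
\end{proof}

\end{document}
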